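\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\algo}[3]{\medskip\noindent
\begin{tabular}{@{}l p{0.78\textwidth}}
\textbf{Algorithm:} & \textbf{#1}\\
\textbf{INPUT:} & #2\\
\textbf{OUTPUT:} & #3
\end{tabular}}
\newlist{steps}{enumerate}{1}
\setlist[steps]{label=Step \arabic*:,leftmargin=*}

\title{Tight Crossing Bounds for $(1+\eps)$-Spanners in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that, for any $n$ points in the plane, builds a
$(1+\eps)$-spanner with $O(n/\eps)$ edges, $O(n/\eps^3)$ crossings in total and
$O(\eps^{-5/2})$ crossings per edge, in which the lengths of two crossing edges
differ by a factor of $O(\eps^{-3/2})$. All four bounds are optimal in the worst
case, the last by a new lower bound. This closes the three gaps left open by Luu
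and T\'oth.
\end{abstract}

\section{Introduction}

Consider a graph $G$ on a set $P$ of $n$ points in the plane, with each edge drawn
as a line segment and weighted by its length. Write $\delta_G(p,q)$ for the
distance from $p$ to $q$ in $G$. The graph is a \emph{$t$-spanner} if
$\delta_G(p,q)\le t|pq|$ for all $p,q\in P$, and the least such $t$ is its
\emph{spanning ratio}. Two edges \emph{cross} if their relative interiors meet. The
\emph{length ratio} of $G$ is the largest value of $|e|/|e'|$ over all pairs of
crossing edges $e,e'$.

Chew~\cite{chew} showed that a constant spanning ratio can be achieved without
crossings, and Xia~\cite{xia} showed that the Delaunay triangulation is a
$1.998$-spanner. For some point sets every $1.43$-spanner has a
crossing~\cite{dg}. When crossings are allowed, the cone graphs of
Clarkson~\cite{clarkson} and of Keil and Gutwin~\cite{keil} reach $1+\eps$ with
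$O(n/\eps)$ edges, and this number of edges can be necessary~\cite{ls}.

This raises the question of how far from plane a $(1+\eps)$-spanner has to be; see
also~\cite{bhore}. Eppstein and Khodabandeh~\cite{ek} proved that the greedy
spanner has $O(n)$ crossings for fixed $\eps$, although one of its edges may be
crossed $\Omega(n)$ times. Luu and T\'oth~\cite{lt} gave the first construction in
which the number of crossings per edge depends on $\eps$ only. They proved upper
and lower bounds for three measures, and left a polynomial gap in each.
Table~\ref{tab} lists these results.

\begin{table}
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Paper & Total crossings & Crossings per edge & Length ratio\\
\hline\hline
Eppstein \& Khodabandeh~\cite{ek} & $O(n\eps^{-9})$ & unbounded & --\\
Luu \& T\'oth~\cite{lt}, upper & $O(n\eps^{-4}\log\frac1\eps)$ &
 $O(\eps^{-3}\log\frac1\eps)$ & $O(\eps^{-2})$\\
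Luu \& T\'oth~\cite{lt}, lower & $\Omega(n\eps^{-3})$ & $\Omega(\eps^{-5/2})$ &
 $\Omega(\eps^{-1})$\\
\hline\hline
This paper, upper & $O(n\eps^{-3})$ & $O(\eps^{-5/2})$ & $O(\eps^{-3/2})$\\
This paper, lower & -- & -- & $\Omega(\eps^{-3/2})$\\
\hline
\end{tabular}
\caption{Crossings in $(1+\eps)$-spanners.}\label{tab}
\end{table}

We determine all three measures up to constant factors. A single graph $FC(P)$ with
$O(n/\eps)$ edges attains the three bounds together.

The pruning step of the construction and its charging argument come from the degree~8 plane spanner of Bose, Hill
and Smid~\cite{bhs}. They start from edges that are chords of empty circles, scan
them from short to long, and accept an edge if its cone is still free at both
endpoints. The empty shapes control crossings, and they also force empty cones to
which edges can be charged. We prune and charge with narrow cones, and with long
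thin polygons in place of circles. We let a cone become free again once the edge
lengths have doubled, which takes the place of their canonical edges.

Two devices are due to Luu and T\'oth~\cite{lt}: sliding a polygon out of an empty
cone until it hits two points, and drawing the sides of all polygons from one set
of directions. Their empty regions have relative width $\Theta(\eps)$ and use
$\Theta(1/\eps)$ directions. Ours have relative width $\Theta(\sqrt\eps)$, have
parabolic ends, and use only $\Theta(1/\sqrt\eps)$ directions. The width and the
ends give the bound per edge, and the coarser directions give the length ratio.
Regions of width $\sqrt\eps$ were used in the study of light spanners
in~\cite{ls,toth}, and charging a crossing to its shorter edge is from~\cite{ek}.

Section~\ref{sec-build} constructs $FC(P)$. Section~\ref{sec-size} bounds its size
by a charging argument. Section~\ref{sec-cross} proves the three crossing bounds
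and the new lower bound. Section~\ref{sec-span} shows that $FC(P)$ is a
$(1+\eps)$-spanner.

\section{Building FC(P)}\label{sec-build}

Fix $0<\eps\le1$, and put $k=32\lceil200/\sqrt\eps\,\rceil$ and $\varphi=2\pi/k$.
Thus $k=\Theta(\eps^{-1/2})$ and $\varphi\le10^{-3}\sqrt\eps$. All constants hidden
in our asymptotic notation are absolute.

Let $N$ be a set of $k$ equally spaced unit vectors, the \emph{principal
directions}. We rotate $N$ so that no line through two points of $P$ has a
principal direction. Only finitely many rotations fail, so this is not a
restriction on $P$. Since $N$ is closed under quarter turns, distinct points of $P$
have distinct inner products with each $\nu\in N$. A convex polygon is
\emph{aligned} if the outer normals of its sides all belong to $N$.

The principal directions divide the plane around each point into $k$
\emph{sectors}. We group the sectors into \emph{wide cones} of 32 consecutive
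sectors. We also split each sector into $k$ half-open \emph{narrow cones} of angle
$\psi=\varphi/k<\varphi^2$. The same partitions, translated, are used at every
point.

\begin{definition}\label{def-request}
An ordered pair $(p,r)$ of distinct points of $P$ is a \emph{request} if the wide
cone of $p$ containing $r$ has no point of $P\setminus\{p\}$ at distance less than
$|pr|/2$ from $p$.
\end{definition}

Let $(p,r)$ be a request. The sector of $p$ containing $r$ has at least 16 further
sectors of the same wide cone on one side. We direct the $X$-axis along the ray
that bounds the sector on the other side, and point the $Y$-axis towards the side
containing $r$. This choice of orthonormal axes is the \emph{frame} of the request,
and there are $2k$ possible frames. Every point seen from $p$ at an angle in
$(0,16\varphi]$ above the $X$-direction lies in the wide cone containing $r$.

The \emph{scale} of the request is the power of two $\ell$ with
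$32\ell\le X(r)-X(p)<64\ell$. To a scale $\ell$ we attach the two lengths
\[
h=80\varphi\ell,\qquad \rho=\frac{h^2}{4\ell}=1600\varphi^2\ell .
\]
We will use the following estimates without comment:
\[
0<Y(r)-Y(p)\le65\varphi\ell,\qquad |pr|\le65\ell,\qquad
\rho\le 1.6\,\varphi\ell,\qquad h+2\rho\le84\varphi\ell .
\]

\begin{definition}
The \emph{class} of a request $(p,r)$ consists of its frame, its scale $\ell$, and
the integers $\lfloor X(p)/\ell\rfloor$, $\lfloor Y(p)/\rho\rfloor$ and
$\lfloor Y(r)/\rho\rfloor$, where coordinates are measured from one fixed origin.
The \emph{leader} of a class is a request in it with the smallest $Y(p)$.
\end{definition}

Each class contributes one candidate edge, which is a chord of an empty polygon.
The ends of the polygon are shaped by the function
\[
F(y)=\max_{1\le j\le k/4}\bigl(|y|\cot j\varphi-\rho\cot^2 j\varphi\bigr).
\]
Its graph follows a parabola, using principal directions only.

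\begin{lemma}\label{lem-F}
If $|y|\le h$, then
$\max\{0,\ y^2/(8\rho)-\rho\}\le F(y)\le y^2/(4\rho)\le\ell$.
\end{lemma}

\begin{proof}
Put $z=|y|/(2\rho)$, so that $z\le1/(40\varphi)\le\cot\varphi$. The term of $F$
with $c=\cot j\varphi$ equals $\rho c(2z-c)$, which is at most
$\rho z^2=y^2/(4\rho)$. The term with $j=k/4$ is $0$, and this proves the lower
bound when $z\le1$. For $1\le j\le k/8$ the values $\cot j\varphi$ decrease from
$\cot\varphi$ to $1$. Consecutive values differ by a factor less than $3$, because
$x\le\tan x\le4x/\pi$ on $[0,\pi/4]$. So if $z>1$, one of them lies in $[z/3,z]$,
and its term is at least $\frac59\rho z^2\ge y^2/(8\rho)$. \qed
\end{proof}

Let $(p,r)$ be a leader, and move the origin of its frame to $p$. For
$\beta-\alpha\ge4\ell$ define
\[
K_0(\alpha,\beta)=\{(X,Y):\ 0\le Y\le h,\ \
\alpha+F(Y)\le X\le\beta-F(Y-Y(r))\}.
\]
Let $Z$ be the aligned regular $k$-gon with centre $(0,\rho)$ and inradius $\rho$,
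and let $K(\alpha,\beta)$ be the Minkowski sum $K_0(\alpha,\beta)+Z$. The polygon
$Z$ lies in $[-\rho,\rho]\times[0,2\rho]$, contains $\{0\}\times[0,2\rho]$, and has
sides of length $2\rho\tan(\varphi/2)\ge\rho\varphi$. Together with
Lemma~\ref{lem-F}, this gives three properties.
\begin{enumerate}[label=(K\arabic*),leftmargin=*]
\item $K$ is aligned and has $k$ sides, each of length at least $\rho\varphi$.
\item $K_0\subseteq K$, and every point of $K$ is within distance $3\rho$ of $K_0$.
\item There are functions $F_L,F_R:[0,h+2\rho]\to[-\rho,\ell]$, independent of
$\alpha$ and $\beta$, such that
\[
K=\{(X,Y):\ 0\le Y\le h+2\rho,\ \ \alpha+F_L(Y)\le X\le\beta-F_R(Y)\}.
\]
For $0\le Y\le h$ they satisfy $F_L(Y)\le F(Y)$ and $F_R(Y)\le F(Y-Y(r))$.
\end{enumerate}

The main algorithm uses two subroutines. $Slide()$ moves the two ends of $K$ apart
until each hits a point of $P$. $AddIncident()$ is adapted from the routine of that
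name in~\cite{bhs}.

\algo{ConstructFC(P)}{A set $P$ of $n$ points in the plane.}{The graph $FC(P)$.}
\begin{steps}
\item List the requests and group them into classes.
\item Call $Slide(p,r)$ for the leader $(p,r)$ of each class. The returned segments
are the \emph{candidates}. Each keeps the class, scale and polygon of one call that
returned it.
\item Sort the candidates by non-decreasing length into a list $L$.
\item Return $FC(P)=(P,AddIncident(L))$.
\end{steps}

\algo{Slide(p,r)}{A leader $(p,r)$, with $p$ as the origin of its frame.}{A segment
$uv$ and a polygon $K$.}
\begin{steps}
\item Let $S$ be the set of points of $P$ with $0\le Y\le h+2\rho$.
\item Among the points of $S$ with $X\le10\ell$, let $u$ maximize $X-F_L(Y)$, and
let $\alpha$ be the maximum.
\item Among the points of $S$ with $X>10\ell$, let $v$ minimize $X+F_R(Y)$, and let
$\beta$ be the minimum.
\item Return $uv$ and $K=K(\alpha,\beta)$.
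\end{steps}

\algo{AddIncident(L)}{The sorted list $L$ of candidates.}{A subset $E$ of the
candidates.}
\begin{steps}
\item Start with $E=\emptyset$.
\item Scan $L$ in order. A candidate $uv$ is \emph{blocked at $u$} if $E$ contains
an edge $uw$ such that $|uw|\ge|uv|/2$ and $w$ is in the narrow cone of $u$
containing $v$. Add $uv$ to $E$ if it is blocked at neither endpoint.
\item Return $E$.
\end{steps}

There are fewer than $n^2$ requests, so the running time is polynomial in $n$ and
$1/\eps$.

\begin{lemma}\label{lem-slide}
The output of $Slide(p,r)$ satisfies
\[
0\le\alpha<8\ell,\qquad 12\ell<\beta<64\ell,\qquad X(u)<9\ell,\qquad X(v)>11\ell,
\]
and $2\ell<|uv|\le65\ell$. The points $u$ and $v$ are on the boundary of $K$. The
interior of $K$ contains the open segment $uv$ and no point of $P$.
\end{lemma}

\begin{proof}
The point $p$ competes in Step~2 and $r$ competes in Step~3. Since $F(0)=0$,
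property (K3) gives $\alpha\ge0$ and $\beta\le X(r)<64\ell$.

The polygon $K(8\ell,12\ell)$ lies in $[7\ell,13\ell]\times[0,84\varphi\ell]$. Every
point of this rectangle is within distance $14\ell<|pr|/2$ of $p$, and is seen from
$p$ at an angle in $[0,12\varphi]$. No point of $P$ is seen at angle $0$. Hence, by
Definition~\ref{def-request}, $K(8\ell,12\ell)$ contains no point of $P$. By (K3)
this means that $\alpha<8\ell$ and $\beta>12\ell$, and then $X(u)<9\ell$ and
$X(v)>11\ell$. Also $X(u)\ge-\rho$ and $X(v)\le64\ell+\rho$, and the bounds on
$|uv|$ follow.

By (K3) and the choice of $\alpha$ and $\beta$, the points $u,v$ are on the
boundary of $K$ and no point of $P$ is in its interior. The segment $uv$ does not
have a principal direction, so it is not part of a side of $K$. \qed
\end{proof}

In particular, no candidate passes through a point of $P$. So two crossing
candidates are not collinear.

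\section{FC(P) has $O(n/\eps)$ Edges}\label{sec-size}

We show that each candidate has an endpoint at which its narrow cone is empty for a
constant fraction of its length. We then charge the edge to that cone.

\subsection{Empty Cones}

\begin{lemma}\label{lem-between}
Let $uv$ be a candidate. No point $w\in P\setminus\{u,v\}$ satisfies
$\ip{w}{\nu}\le\max\{\ip{u}{\nu},\ip{v}{\nu}\}$ for all $\nu\in N$.
\end{lemma}

\begin{proof}
By the choice of $N$, all these inequalities would be strict. The polygon of $uv$
is aligned and contains $u$ and $v$, so $w$ would lie in its interior. \qed
\end{proof}

Call a narrow cone a \emph{border cone} if one of its bounding rays has a principal
direction, and an \emph{inner cone} otherwise. Each point has $2k$ border cones.

\begin{lemma}\label{lem-cones}
Let $uv$ be a candidate, and let $C_u$ and $C_v$ be the narrow cones of $u$ and $v$
that contain it.
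\begin{enumerate}[label=(\alph*)]
\item If $C_u$ is an inner cone, it has no point of $P\setminus\{u\}$ within
distance $|uv|/2$ of $u$.
\item For some $x\in\{u,v\}$, the cone $C_x$ has no point of $P\setminus\{x\}$ at
distance less than $|uv|/65$ from $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d_1,d_2\in N$ bound the sector of $u$ containing $v$. A point $w$ of this
sector, for which $uw$ makes angle $\gamma_w$ with $d_1$, can be written as
\[
w=u+\frac{|uw|}{\sin\varphi}
\bigl(\sin(\varphi-\gamma_w)\,d_1+\sin(\gamma_w)\,d_2\bigr).
\]
Suppose that $w\ne u$ and
\begin{equation}\label{eq-dom}
|uw|\le|uv|/2,\qquad \gamma_w\le2\gamma_v,\qquad
\varphi-\gamma_w\le2(\varphi-\gamma_v).
\end{equation}
Then the coefficients of $d_1$ and $d_2$ for $w$ are at most those for $v$. For
$\nu\in N$, the numbers $\ip{d_1}{\nu}$ and $\ip{d_2}{\nu}$ never have strictly
opposite signs, so $\ip{w}{\nu}$ lies between $\ip{u}{\nu}$ and $\ip{v}{\nu}$. By
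Lemma~\ref{lem-between}, $w\notin P$.

If $C_u$ is an inner cone, then $\gamma_v\ge\psi$ and $\varphi-\gamma_v\ge\psi$. So
every $w\in C_u$ satisfies the two angle conditions in~\eqref{eq-dom}. This proves
(a), and also (b) for inner cones.

Now let $C_u$, and hence $C_v$, be a border cone. Work in the frame of the
candidate. Its polygon $K$ contains the segment $\{10\ell\}\times[0,h+2\rho]$. Let
$c$ be the point where $uv$ meets this segment, and let $c'$ be the end of the
segment farther from $c$, so that $|cc'|\ge h/2$. The principal rays bounding $C_u$
and $C_v$ point in opposite directions, so they lie on opposite sides of the line
$uv$. Choose the endpoint whose ray is on the side not containing $c'$. The
argument is the same for either endpoint, so suppose it is $u$.

The edge splits $C_u$ into two parts. In the part between the edge and the
principal ray, the angle conditions in~\eqref{eq-dom} hold. So this part has no
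point of $P\setminus\{u\}$ within distance $|uv|/2$ of $u$. For the other part,
note that $\ell<|X(c)-X(u)|<65\ell$. The slopes of $uc$ and $uc'$ are thus less
than $0.1$ in absolute value, and differ by at least $h/(130\ell)>0.6\varphi$.
Hence $\angle cuc'>\varphi/2>\psi$. Every point of this part at distance less than
$\ell$ from $u$, apart from $u$ itself, lies on the open edge or inside the
triangle $ucc'$, and so in the interior of $K$. Since $\ell\ge|uv|/65$, this proves
(b). \qed
\end{proof}

\subsection{Charging the Edges}

Let $\Phi$ be the ratio of the largest to the smallest distance in $P$.

\begin{theorem}\label{thm-size}
$FC(P)$ has at most $7k^2n$ edges. Its maximum degree is at most
$k^2+2k(1+\log_2\Phi)$.
\end{theorem}

\begin{proof}
Consider the edges of $FC(P)$ at a point $u$ that lie in one narrow cone, in the
order in which they were accepted. Each is more than twice as long as the previous
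one, as otherwise it would have been blocked.

Charge every edge to a cone given by Lemma~\ref{lem-cones}(b). If $uv$ is the
longest edge charged to a cone of $u$, then every edge at $u$ in this cone has
length at least $|uv|/65$. So the cone is charged at most 7 times. There are $k^2n$
narrow cones in all.

By Lemma~\ref{lem-cones}(a), an inner cone holds at most one edge. A border cone
holds at most $1+\log_2\Phi$ edges. \qed
\end{proof}

\section{FC(P) has Few Crossings}\label{sec-cross}

We first show that crossing edges have comparable lengths, and that this bound
cannot be improved. We then show that a short edge can cross a long one only near
its ends. Counting classes finishes the argument.

\subsection{Lengths of Crossing Edges}

\begin{lemma}\label{lem-ratio}
If two candidates $e$ and $e'$ cross, then $|e'|\ge12\varphi^3|e|$.
\end{lemma}

\begin{proof}
Let $e$ have scale $\ell$ and polygon $K$. The crossing point is in the interior of
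$K$, and the endpoints of $e'$ are not. So $e'$ contains a chord $ab$ of $K$. The
points $a$ and $b$ split the boundary of $K$ into two arcs, and each arc contains
an endpoint of $e$ in its relative interior. One of the arcs turns by at most $\pi$
in total. Let this arc consist of the segments $\sigma_1,\dots,\sigma_m$, which lie
on consecutive sides of $K$. By (K1) their directions advance in steps of
$\varphi$. We have $m\ge2$, because $ab$ passes through the interior of $K$.

Suppose that $m=2$. The outer normals of $\sigma_1$ and $\sigma_2$ are consecutive
in $N$, so no $\nu\in N$ lies strictly between them. Hence for every $\nu\in N$ the
maximum of $\ip{\cdot}{\nu}$ over the arc is attained at $a$ or $b$, and is at most
the maximum over $e'$. The endpoint of $e$ on this arc then contradicts
Lemma~\ref{lem-between} for $e'$.

So $m\ge3$. Project the arc onto the direction halfway between those of $\sigma_1$
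and $\sigma_m$. Every $\sigma_i$ has a non-negative projection. Some $\sigma_i$
with $1<i<m$ is within angle $\varphi/2$ of this direction, and it is a whole side
of $K$. By (K1) and Lemma~\ref{lem-slide},
\[
|e'|\ge|ab|\ge\rho\varphi\cos(\varphi/2)\ge800\varphi^3\ell\ge12\varphi^3|e|,
\]
as claimed. \qed
\end{proof}

So the length ratio of $FC(P)$ is $O(\eps^{-3/2})$. The following example shows
that no spanner does better.

\begin{theorem}\label{thm-lower}
For $0<\eps\le1/36$ there is a set of $O(\eps^{-1/2})$ points on which every
$(1+\eps)$-spanner has length ratio at least $\eps^{-3/2}/40$.
\end{theorem}

\begin{proof}
Let $R=3\eps$, $m=\lfloor1/(3\sqrt\eps)\rfloor$ and $\tau=\pi/(3m)$, so that
$\pi\sqrt\eps\le\tau\le2\pi\sqrt\eps$. Take the point $s=(0,1)$ and the points
\[
p_i=(R\sin i\tau,\ R-R\cos i\tau),\qquad -m\le i\le m,
\]
which lie on an arc of a circle of radius $R$. The tangent at each $p_i$ meets the
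vertical axis at height at most $0$, so $s$ is on the same side of it as the
circle. The set is therefore in convex position, in the cyclic order
$p_{-m},\dots,p_m,s$.

Let $G$ be a $(1+\eps)$-spanner of this set. Any two of the points are at distance
at least $c=2R\sin(\tau/2)$, and $|p_{i-1}p_{i+1}|=2c\cos(\tau/2)$. A path with two
or more edges has length at least $2c$, and $1/\cos(\tau/2)\ge1+\tau^2/8>1+\eps$.
Hence $G$ contains the edge $p_{i-1}p_{i+1}$ whenever $|i|<m$.

Let $sp_i$ be the first edge of a shortest path in $G$ from $s$ to $p_0$. If
$|i|=m$, then this path has length at least $(1-R/2)+R>(1+\eps)|sp_0|$. So $|i|<m$,
and by convex position $sp_i$ crosses $p_{i-1}p_{i+1}$. The first of these edges
has length at least $1-R/2\ge23/24$. The second has length at most
$2R\tau\le12\pi\eps^{3/2}$. \qed
\end{proof}

Adding points far away extends the example to every larger $n$.

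\subsection{Where an Edge Can Be Crossed}

\begin{lemma}\label{lem-where}
Let $uv$ be a candidate of scale $\ell$, with $\rho=1600\varphi^2\ell$, and let a
candidate $e'$ of length $y$ cross it at $c$. Then $c$ is within distance
$O(\rho+y^2/\rho)$ of $u$ or $v$.
\end{lemma}

\begin{proof}
If $y\ge h/2$, then $y^2/\rho\ge\ell$ and there is nothing to prove. So let
$y<h/2$. In the frame of $uv$, put $D=\min\{X(c)-X(u),\,X(v)-X(c)\}$ and
$g=D-y-\rho$. The slope of $uv$ is less than $0.1$ in absolute value, and
$y\le\rho+y^2/\rho$. So it suffices to show that $g\le y^2/(4\rho)$. We may assume
that $g>0$.

The interval $J=[X(c)-y,\,X(c)+y]$ contains the $X$-coordinates of both endpoints
of $e'$, and lies strictly between $X(u)$ and $X(v)$. Since $X(u)\ge\alpha-\rho$
and $X(v)\le\beta+\rho$, we also have $J\subseteq[\alpha+g,\beta-g]$. Let
$w=\min\{h/2,\,2\sqrt{\rho g}\}$. By Lemma~\ref{lem-F}, $F\le g$ on $[-w,w]$. We
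find an interval $I$ of length $w$ with $J\times I\subseteq K_0$.
\begin{enumerate}
\item If $X(c)\le10\ell$, then $J$ ends before $11\ell<\beta-\ell$, and we take
$I=[0,w]$.
\item If $X(c)>10\ell$, then $J$ starts after $9\ell>\alpha+\ell$, and we take an
interval $I\subseteq[0,h]$ of length $w$ that has $Y(r)$ as an endpoint.
\end{enumerate}

One endpoint of $e'$ lies vertically above a point of the open segment $uv$. That
point is in the interior of $K$ and the endpoint is not. So the endpoint is on or
above the upper boundary of $K$, and its $Y$-coordinate is at least $\max I$. In
the same way, the other endpoint has $Y$-coordinate at most $\min I$. Thus
$y\ge w$. Since $y<h/2$, this means that $y\ge2\sqrt{\rho g}$. \qed
\end{proof}

\subsection{Counting the Crossings}

\begin{lemma}\label{lem-pack}
A segment of length $y$ meets $O(k^3+k^4y/\ell)$ candidates of scale $\ell$.
\end{lemma}

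\begin{proof}
By cutting the segment into pieces we may assume that $y\le\ell$. We count the
classes whose candidate meets the segment. Fix one of the $2k$ frames. The
candidate of a leader $(p,r)$ lies in the rectangle
\[
[X(p)-\rho,\ X(p)+65\ell]\times[Y(p),\ Y(p)+h+2\rho].
\]
If this rectangle meets the segment, then $\lfloor X(p)/\ell\rfloor$ takes one of
$O(1)$ values, and $\lfloor Y(p)/\rho\rfloor$ takes one of
$O((h+y)/\rho)=O(k+k^2y/\ell)$ values. Given these, $\lfloor Y(r)/\rho\rfloor$
takes one of $O(h/\rho)=O(k)$ values. Each class has one candidate. \qed
\end{proof}

\begin{theorem}\label{thm-cross}
Each edge of $FC(P)$ is crossed $O(k^5)$ times, and $FC(P)$ has $O(k^6n)$ crossings
in total.
\end{theorem}

\begin{proof}
Let $e$ be an edge of scale $\ell$. By Lemmas~\ref{lem-slide} and~\ref{lem-ratio},
an edge that crosses $e$ has a scale $\ell'$ with
$\Omega(\ell/k^3)\le\ell'\le O(k^3\ell)$. Scales are powers of two, so there are
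$O(\log k)$ values of $\ell'$. We divide them into three ranges.
\begin{enumerate}
\item $\ell'\ge\ell$. Lemma~\ref{lem-pack}, applied to $e$, gives
$O(k^3+k^4\ell/\ell')$ crossings for each $\ell'$. The sum is $O(k^4)$.
\item $\ell/k\le\ell'<\ell$. The same bound now sums to $O(k^5)$.
\item $\ell'<\ell/k$. By Lemma~\ref{lem-where}, these crossings lie on two pieces
of $e$ of length $O(\ell/k^2+k^2\ell'^2/\ell)$. Lemma~\ref{lem-pack}, applied to
the pieces, gives
\[
O\bigl(k^3+k^2\ell/\ell'+k^6\ell'/\ell\bigr)
\]
crossings for each $\ell'$. The second term sums to $O(k^5)$ because
$\ell'=\Omega(\ell/k^3)$. The third sums to $O(k^5)$ because $\ell'<\ell/k$.
\end{enumerate}
This proves the first claim. For the second, charge each crossing to the edge of
smaller scale, breaking ties arbitrarily. By the first range, an edge is charged
$O(k^4)$ times. By Theorem~\ref{thm-size} there are $O(k^2n)$ edges. \qed
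\end{proof}

\section{FC(P) is a Spanner}\label{sec-span}

For any $p$ and $q$ we find an edge of $FC(P)$ such that the detour through it, on
the way from $p$ to $q$, is a small fraction of its own length. The spanning ratio
then follows by the usual induction for cone graphs~\cite{clarkson,keil}.

\subsection{Detours}

The next lemma shows that the segment computed for a leader serves its whole class.
This is where we need the leader to be lowest.

\begin{lemma}\label{lem-class}
Let $(p',r')$ be a request of scale $\ell$, and let $uv$ be returned by
$Slide(p,r)$ for the leader $(p,r)$ of its class. Then
\[
|p'u|+|uv|+|vr'|\le|p'r'|+30\rho .
\]
\end{lemma}

\begin{proof}
Take $p$ as the origin. By the definitions of class and leader,
\[
|X(p')|<\ell,\qquad 0\le Y(p')<\rho,\qquad |Y(r')-Y(r)|<\rho .
\]
It follows that $X(r')>31\ell$ and $0<Y(r')\le\rho+65\varphi\ell\le h$. So $p'$
competes in Step~2 of $Slide(p,r)$, and $r'$ competes in Step~3. By (K3) and
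Lemma~\ref{lem-F},
\begin{equation}\label{eq-stop}
\alpha\ge X(p')-\rho/4,\qquad \beta\le X(r')+\rho/4 .
\end{equation}

By (K2) there is a point $u_0\in K_0$ with $|uu_0|\le3\rho$. Let
$o=(\alpha-\rho,0)$ and $\xi=X(u_0)-X(o)$. Lemma~\ref{lem-F} gives
$\xi\ge F(Y(u_0))+\rho\ge Y(u_0)^2/(8\rho)$, and therefore
\[
|ou_0|\le\sqrt{\xi^2+8\rho\xi}\le X(u_0)-X(o)+4\rho .
\]
By~\eqref{eq-stop} we have $X(o)\ge X(p')-5\rho/4$. Since $0\le Y(p')<\rho$, this
gives $|p'o|\le X(o)-X(p')+7\rho/2$. Adding these bounds, and using
$|uu_0|\le3\rho$ and $X(u_0)\le X(u)+3\rho$, we obtain
\[
|p'u|\le X(u)-X(p')+14\rho .
\]
The same argument at the right end, with the point $(\beta+\rho,Y(r))$ in place of
$o$, gives
\[
|vr'|\le X(r')-X(v)+14\rho .
\]
Finally, $X(v)-X(u)>2\ell$ and $|Y(v)-Y(u)|\le h+2\rho\le1.04h$, so
\[
|uv|\le X(v)-X(u)+\frac{(1.04h)^2}{4\ell}\le X(v)-X(u)+2\rho .
\]
We add the last three inequalities and use $X(r')-X(p')\le|p'r'|$. \qed
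\end{proof}

Put $\lambda=120000\varphi^2$. Then $\lambda\le0.12\eps$.

\begin{lemma}\label{lem-good}
For any distinct $p,q\in P$ there is an edge $ab$ of $FC(P)$ with
\[
|pa|+|ab|+|bq|\le|pq|+\lambda|ab| .
\]
\end{lemma}

\begin{proof}
We first choose a request $(p,r)$ with
\begin{equation}\label{eq-req}
|pr|+|rq|\le|pq|+(32\varphi)^2|pr| .
\end{equation}
If $(p,q)$ is a request, take $r=q$. Otherwise let $r$ be a point of
$P\setminus\{p\}$ nearest to $p$ in the wide cone containing $q$. Then $(p,r)$ is a
request and $|pr|<|pq|/2$. With $\gamma=\angle rpq\le32\varphi$ we have
\[
|rq|\le|pq|-|pr|\cos\gamma+\frac{|pr|^2\sin^2\gamma}{2(|pq|-|pr|)}
\le|pq|-|pr|+\gamma^2|pr|,
\]
which is~\eqref{eq-req}.

Let $\ell$ be the scale of $(p,r)$, and let $uv$ be the segment returned for its
class. We have $|pr|\le65\ell$ and $\ell<|uv|/2$. So Lemma~\ref{lem-class}
and~\eqref{eq-req} give
\begin{equation}\label{eq-cand}
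|pu|+|uv|+|vq|\le|pq|+(48000+66560)\varphi^2\ell\le|pq|+58000\varphi^2|uv| .
\end{equation}
If $uv$ is an edge of $FC(P)$, we are done.

Suppose that $uv$ was blocked at $u$ by an edge $uw$. Then
$|uv|/2\le|uw|\le|uv|$ and $\angle wuv\le\psi$. The point of $uv$ at distance
$|uw|$ from $u$ is within $\psi|uw|$ of $w$, so $|uw|+|wv|\le|uv|+\psi|uw|$.
Together with~\eqref{eq-cand} and the triangle inequality, this gives
\[
|pu|+|uw|+|wq|\le|pq|+(116000\varphi^2+\psi)|uw|,
\]
and we take $ab=uw$. If $uv$ was blocked at $v$ by an edge $vw$, the symmetric
argument applies to $ab=wv$. \qed
\end{proof}

\subsection{The Spanning Ratio of FC(P)}

\begin{lemma}\label{lem-span}
$FC(P)$ is a $(1+\eps)$-spanner.
\end{lemma}

\begin{proof}
Let $t=1/(1-\lambda)\le1+\eps$. We prove that $\delta_{FC(P)}(p,q)\le t|pq|$ by
induction on the rank of $|pq|$ among the distances in $P$. The case $p=q$ is
trivial. Otherwise take the edge $ab$ of Lemma~\ref{lem-good}. Since
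$|pa|+|bq|\le|pq|-(1-\lambda)|ab|<|pq|$, the induction hypothesis applies to both
$(p,a)$ and $(b,q)$. Hence
\[
\delta_{FC(P)}(p,q)\le t\bigl(|pq|-(1-\lambda)|ab|\bigr)+|ab|=t|pq|,
\]
as required. \qed
\end{proof}

For optimality we use two results of Luu and T\'oth~\cite[Section~2]{lt}. For $n$
at least a constant times $1/\eps$, there is a set of $n$ points on which every
$(1+\eps)$-spanner has $\Omega(n/\eps^3)$ crossings. For $n$ at least a constant
times $\eps^{-3/2}$, there is a set of $n$ points on which every $(1+\eps)$-spanner
has an edge with $\Omega(\eps^{-5/2})$ crossings. We also use the fact that some
sets of $n$ points need $\Omega(n/\eps)$ edges, once $n$ is large in terms of
$\eps$~\cite{ls}. Since $k=\Theta(\eps^{-1/2})$,
Theorems~\ref{thm-size},~\ref{thm-lower} and~\ref{thm-cross} and
Lemmas~\ref{lem-ratio} and~\ref{lem-span} now combine as follows.

\begin{theorem}\label{thm-main}
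For every set $P$ of $n$ points in the plane and every $0<\eps\le1$, the graph
$FC(P)$ is a $(1+\eps)$-spanner with
\begin{enumerate}
\item $O(n/\eps)$ edges,
\item $O(n/\eps^3)$ crossings in total,
\item $O(\eps^{-5/2})$ crossings on each edge, and
\item length ratio $O(\eps^{-3/2})$.
\end{enumerate}
For all sufficiently small $\eps$, and $n$ large in terms of $\eps$, each of these
four bounds is best possible up to a constant factor.
\end{theorem}

By Theorem~\ref{thm-size}, the maximum degree of $FC(P)$ is
$O(\eps^{-1}+\eps^{-1/2}\log\Phi)$. We do not know whether the dependence on $\Phi$
can be removed while the four bounds are kept.

\begin{thebibliography}{11}

\bibitem{chew}
Chew, L.P.: There is a planar graph almost as good as the complete graph.
In: Proc. 2nd Symposium on Computational Geometry (1986) 169--177

\bibitem{xia}
Xia, G.: The stretch factor of the Delaunay triangulation is less than 1.998.
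SIAM Journal on Computing \textbf{42} (2013) 1620--1659

\bibitem{dg}
Dumitrescu, A., Ghosh, A.: Lower bounds on the dilation of plane spanners.
Int. J. Comput. Geometry Appl. \textbf{26} (2016) 89--110

\bibitem{clarkson}
Clarkson, K.L.: Approximation algorithms for shortest path motion planning.
In: Proc. 19th ACM Symposium on Theory of Computing (1987) 56--65

\bibitem{keil}
Keil, J.M., Gutwin, C.A.: Classes of graphs which approximate the complete
Euclidean graph. Discrete \& Computational Geometry \textbf{7} (1992) 13--28

\bibitem{ls}
Le, H., Solomon, S.: Truly optimal Euclidean spanners.
In: Proc. 60th IEEE Symposium on Foundations of Computer Science (2019) 1078--1100

\bibitem{bhore}
Bhore, S., Kisfaludi-Bak, S., Milenkovi\'c, L., T\'oth, C.D., W\k{e}grzycki, K.,
Wong, S.: Euclidean noncrossing Steiner spanners of nearly optimal sparsity.
arXiv:2602.17801 (2026)

\bibitem{ek}
Eppstein, D., Khodabandeh, H.: On the edge crossings of the greedy spanner.
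In: Proc. 37th Symposium on Computational Geometry (2021)

\bibitem{lt}
Luu, K., T\'oth, C.D.: Geometric $(1+\eps)$-spanners with few crossings.
arXiv:2607.25040 (2026)

\bibitem{bhs}
Bose, P., Hill, D., Smid, M.: Improved spanning ratio for low degree plane
spanners. arXiv:1506.09061 (2015)

\bibitem{toth}
T\'oth, C.D.: Minimum weight Euclidean $(1+\eps)$-spanners.
European Journal of Combinatorics \textbf{118} (2024)

\end{thebibliography}
\end{document}
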